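\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\aW}{\mathring{W}}
\newcommand{\aX}{\mathring{X}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\y}{\langle y\rangle}
\newcommand{\p}{{\rm p}}
\newcommand{\Div}{\mathop{\rm div}\nolimits}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Weighted energy estimates and the viscosity limit of fluid flows with growth/decay at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of McOwen and Topalov: the Navier-Stokes equation on $\R^d$, $d\ge 2$, is
well-posed in weighted Sobolev spaces that allow growth like $|x|^\kappa$ with $\kappa<1/2$, and its solutions tend to
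those of the Euler equation as the viscosity vanishes. The proof stays in Eulerian coordinates and rests on one
estimate for the pressure and one weighted $L^p$ energy inequality. It also removes the loss of eight derivatives in
the original statement.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The velocity $u(t,x)$ and the pressure $\p(t,x)$ of an incompressible fluid that fills $\R^d$, $d\ge 2$, obey
\begin{equation}\label{eq:NS}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u=\nu\Delta u-\nabla\p,\quad\Div u=0,\\
u|_{t=0}=u_0.
\end{array}
\right.
\end{equation}
This is the Navier-Stokes equation if the viscosity $\nu$ is positive, and the Euler equation if $\nu=0$.

We study \eqref{eq:NS} in weighted Sobolev spaces. Fix $1<p<\infty$ and write $\x:=\sqrt{1+|x|^2}$.
For an integer $m\ge 0$ and $\delta\in\R$, the space $W^{m,p}_\delta$ consists of the functions
(or vector or tensor fields) with finite norm
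\begin{equation}\label{eq:W-norm}
\|f\|_{W^{m,p}_\delta}:=\Big(\sum_{|\alpha|\le m}\big\|\x^{\delta+|\alpha|}\partial^\alpha f\big\|_{L^p}^p\Big)^{1/p}.
\end{equation}
A ring, as in $\aW^{m,p}_\delta$, marks the closed subspace of vector fields whose distributional divergence is zero.
The behavior at infinity is governed by the number
\[
\sigma:=\delta+\frac{d}{p}:
\]
when $m>\frac{d}{p}$, the elements of $W^{m,p}_\delta$ are $O(\x^{-\sigma})$, so they may be unbounded if $\sigma<0$.
The few facts that we need about these spaces are proved in Appendix \ref{sec:W-spaces}.

McOwen and Topalov \cite{MT1} showed that the Euler equation is well-posed in $\aW^{m,p}_\delta$ for
$-1/2<\sigma<d+1$. Topalov \cite{Top1} did the same for the Navier-Stokes equation with fixed $\nu>0$ and
$0\le\sigma<d+1$. The full range of weights and the limit $\nu\to 0+$ were treated in \cite{MT2}. There,
$m>2+\frac{d}{p}$, the initial data lie in $\aW^{m+8,p}_\delta$, and the solutions depend continuously on
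$(u_0,\nu)$ in the norm of $W^{m,p}_\delta$. We prove these results by a simpler method and with no loss of
regularity. Let $B(\rho)$ be the open ball of radius $\rho$ about zero in $\aW^{m,p}_\delta$.

\begin{Th}\label{th:NS}
Let $m>1+\frac{d}{p}$ and $-1/2<\delta+\frac{d}{p}<d+1$. For every $\rho>0$ there is $\tau>0$ such that for all
$u_0\in B(\rho)$ and $0\le\nu\le 1$ the equation \eqref{eq:NS} has a solution
\[
u\in C\big([0,\tau],\aW^{m,p}_\delta\big)\cap C^1\big([0,\tau],\aW^{m-2,p}_\delta\big)
\]
with $|\nabla\p(t,x)|=o(1)$ as $|x|\to\infty$ for each $t$. On any interval $[0,T]$ there is at most one solution
with this regularity and this condition on the pressure.
\end{Th}

Write $u^{(\nu)}$ for this solution. Its dependence on the data and on the viscosity is described next.

\begin{Th}\label{th:NS_nu}
In the setting of Theorem \ref{th:NS}, the map
\[
B(\rho)\times[0,1]\to C\big([0,\tau],\aW^{m,p}_\delta\big)\cap C^1\big([0,\tau],\aW^{m-2,p}_\delta\big),
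\quad(u_0,\nu)\mapsto u^{(\nu)},
\]
is continuous. In particular, $u^{(\nu)}\to u^{(0)}$ in this space as $\nu\to 0+$. In
$C\big([0,\tau],W^{0,p}_\delta\big)$ the difference $u^{(\nu)}-u^{(0)}$ is $O(\nu)$.
\end{Th}

These statements contain \cite[Theorems 1.1 and 1.2]{MT2}. Indeed, given $u_\bullet\in\aW^{m+8,p}_\delta$, apply
them with $m+8$ in place of $m$ and with a ball that contains $u_\bullet$. This yields the solution, its boundedness
and continuity as a curve in $\aW^{m+8,p}_\delta$, and its continuous dependence on $(u_0,\nu)$. Uniqueness in the
larger class used in \cite{MT2} is the last assertion of Theorem \ref{th:NS}, with exponent $m$ and any $T<\tau$.
Uniqueness also identifies $u^{(0)}$ with the Euler solution of \cite{MT1}. A viscosity $\nu>1$ is reduced to $\nu=1$
by writing $u(t,x)=\nu\,\tilde u(\nu t,x)$.

The proof in \cite{MT2} passes to Lagrangian coordinates on a group of diffeomorphisms. It shows that the conjugated
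heat flow depends analytically on the diffeomorphism, and combines it with the Euler flow of \cite{MT1} through a
new nonlinear Lie-Trotter formula. We need none of these ingredients, because the usual energy method applies in
spite of the growth of $u$. In an $L^p$ estimate with a power weight $\omega$, transport and diffusion enter only
through
\[
\nabla u,\qquad u\cdot\nabla\omega/\omega,\qquad\nu\Delta\omega/\omega,
\]
and these are bounded if $u$ is Lipschitz. This gives Proposition \ref{prop:energy}, stated in Section \ref{sec:energy}
and proved in Section \ref{sec:energy_proof}. The pressure is handled by Theorem \ref{th:pressure} below.
Section \ref{sec:proofs} derives Theorem \ref{th:NS} and Theorem \ref{th:NS_nu} from these two estimates.
Beyond elementary analysis, we use only the Sobolev embedding theorem on a ball or an annulus and the unweighted
Calder\'on-Zygmund inequality.

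\medskip

\noindent{\em The pressure on weighted spaces.}
It is convenient to label the spaces by their rate of decay. We set
\[
X^k_s:=W^{k,p}_{s-d/p},\quad\text{with norm }\|\cdot\|_{k,s},
\]
and we omit $s$ when $s=\sigma$. Thus $X^k=W^{k,p}_\delta$ has the norm $\|\cdot\|_k$. Transporting vector fields will be
taken from the space
\[
Y:=\big\{b\in X^m_{-1/2}\,\big|\,\Div b\in X^m_{1/2}\big\},\qquad
\|b\|_Y:=\|b\|_{m,-1/2}+\|\Div b\|_{m,1/2}.
\]
Repeated indices $i,l$ are summed, and $(b\otimes v)_{il}:=b_iv_l$. For a matrix field $F$ let
$\Pi F:=\nabla\Delta^{-1}\partial_i\partial_lF_{il}$; the precise meaning is given in \eqref{eq:Pi}.
The pressure force $-\nabla\p$ will be $\Pi(u\otimes u)$.

\begin{Th}\label{th:pressure}
Let $m>1+\frac{d}{p}$, $\sigma>-1/2$, and $\lambda<\min(\sigma+1/2,\,d+1)$. There is $C>0$ such that for all $b\in Y$
and $v\in\aX^m$,
\begin{equation}\label{eq:pressure}
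\|\Pi(b\otimes v)\|_{k,\lambda}\le C\,\|b\|_Y\|v\|_k,\qquad k\in\{0,m\}.
\end{equation}
\end{Th}

The range $-1/2<\sigma<d+1$ is exactly the one in which we can take $\lambda>\max(\sigma,0)$. Since $\lambda$ is not
required to be optimal, a crude kernel bound suffices. In particular, no Fredholm theory for $\Delta$ is needed, and
integer values of $\sigma$ are not exceptional.

\medskip

\noindent{\em Related work.}
The closest papers are \cite{MT2} and its predecessors \cite{MT1,Top1}. A holomorphic form of the product formula is the
subject of the recent preprint \cite{Top2}, whose results we have not compared with ours. For the 2d Euler equation,
solutions of growth $O(|x|^\kappa)$, $\kappa<1/2$, were obtained by Cozzi and Kelliher \cite{CK} and by Cobb and Koch
\cite{CoKo}. The latter paper is close to ours in spirit, as it combines Eulerian energy estimates with a splitting
of the pressure kernel. Weighted and local $L^2$ energy estimates yield weak solutions of the Navier-Stokes equation
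with non-decaying data in \cite{FL1,BKT,BKO}.

The individual tools used below are known. The division of the pressure into a near and a far part is standard in the
theory of non-decaying solutions; see \cite{BKT,BT,FL2}. Dyadic rescaling in weighted spaces is used as in Bartnik
\cite{Bartnik}. The commutator argument of Section \ref{sec:energy_proof} is due to Friedrichs \cite{Friedrichs}; see
also DiPerna and Lions \cite{DL}. Estimates uniform in $\nu$ go back to Swann \cite{Swann} and Kato \cite{Kato1}.
To get continuity in the top norm we view the highest derivatives as solutions of a linear equation and perturb
its coefficients, an idea from Kato \cite{Kato2} and Beir\~ao da Veiga \cite{BdV}. For the viscosity limit in the top
norm of $H^s$, see also Masmoudi \cite{Masmoudi}. Our contribution is to show that these tools suffice in
$W^{m,p}_\delta$, for the whole range of weights.

\section{The pressure on weighted spaces}\label{sec:pressure}
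Here we define $\Pi$ and prove Theorem \ref{th:pressure}. On compactly supported distributions, let $\Delta^{-1}$ be the
convolution with the fundamental solution $G$ of the Laplace operator. The Calder\'on-Zygmund inequality
(\cite[Chapters II and III]{Stein}) states that for every integer $n\ge 0$ and compactly supported $f\in W^{n,p}(\R^d)$,
\begin{equation}\label{eq:CZ}
\|\partial_i\partial_l\Delta^{-1}f\|_{W^{n,p}(\R^d)}\le C\,\|f\|_{W^{n,p}(\R^d)},
\end{equation}
with $C$ depending only on $d$, $p$, and $n$.

Away from the origin, the third derivatives of $G$ are smooth and homogeneous of degree $-d-1$. Hence
$\partial_i\partial_l\Delta^{-1}\Div\phi=O(\y^{-d-1})$ for every vector field $\phi\in C^\infty_c$, and
\begin{equation}\label{eq:Pi}
\langle\Pi F,\phi\rangle:=-\int_{\R^d}F_{il}\,\partial_i\partial_l\Delta^{-1}\Div\phi\,dy
\end{equation}
defines a continuous linear map $\Pi$ from $L^1(\y^{-d-1}dy)$ to the space $\D'$ of distributions.
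For compactly supported $F$ it agrees with $\nabla\Delta^{-1}\partial_i\partial_lF_{il}$. Outside the support of $F$,
it is given by integration against the kernel $\nabla\partial_i\partial_lG(x-y)$. By inserting divergence free
fields and gradients for $\phi$, we read off from \eqref{eq:Pi} that
\begin{equation}\label{eq:Pi-properties}
\Pi F\text{ is a gradient},\qquad\Div\Pi F=\partial_i\partial_lF_{il},\qquad\Pi(F^{T})=\Pi F.
\end{equation}
Finally, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
\int_{\R^d}\y^{\mu-d-1}|F(y)|\,dy\le C\,\|F\|_{0,\sigma-1/2}\qquad\text{for }\mu<\sigma+1/2.
\end{equation}
Since $\sigma>-1/2$ we may take $\mu=0$, so $\Pi:X^0_{\sigma-1/2}\to\D'$ is defined and continuous.

\begin{proof}[Proof of Theorem \ref{th:pressure}]
Choose $\mu$ with $\max(\lambda,0)<\mu<\min(\sigma+1/2,\,d+1)$. Put $F:=b\otimes v$ and $N:=\|b\|_Y\|v\|_k$.
By Lemma \ref{lem:W-basic} we have $\|F\|_{0,\sigma-1/2}\le CN$. As in Appendix \ref{sec:W-spaces}, write $f^{[j]}(x):=f(2^jx)$,
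and let $A^R_j$ be the annulus $\{1/R<|x|<R\}$ for $j\ge 1$ and the ball $\{|x|<R\}$ for $j=0$. Since $\lambda<\mu$,
the norm equivalence \eqref{eq:dyadic} reduces \eqref{eq:pressure} to
\begin{equation}\label{eq:one_annulus}
\big\|(\Pi F)^{[j]}\big\|_{W^{k,p}(A^2_j)}\le C\,2^{-j\mu}N,\qquad j\ge 0.
\end{equation}
Take $\psi\in C^\infty_c(A^8_j)$ equal to $1$ on $A^4_j$, the same function for all $j\ge 1$. By homogeneity,
\[
(\Pi F)^{[j]}=2^{-j}\,\Pi\big((1-\psi)F^{[j]}\big)+2^{-j}\,\Pi\big(\psi F^{[j]}\big).
\]

{\em The far part.} If $x\in A^2_j$ and $y\notin A^4_j$, then $|x-y|\ge c\y$. So on $A^2_j$ the first term and
its derivatives of order $\le m$ are bounded by
\begin{align*}
C\,2^{-j}\int\y^{-d-1}|F(2^jy)|\,dy&\le C\int\frac{|F(y)|\,dy}{(2^j+|y|)^{d+1}}\\
&\le C\,2^{-j\mu}\int\y^{\mu-d-1}|F(y)|\,dy\le C\,2^{-j\mu}N.
\end{align*}
Here we used $0<\mu<d+1$ and then \eqref{eq:Holder}.

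{\em The near part.} We have $\psi F^{[j]}=a\otimes h$ with $a:=\psi b^{[j]}$ and $h:=v^{[j]}$. Note that
$\Div a=2^j\psi\,(\Div b)^{[j]}+b^{[j]}\cdot\nabla\psi$. Therefore \eqref{eq:dyadic} gives
\[
\|a\|_{W^{m,p}}+\|\Div a\|_{W^{m,p}}\le C\,2^{j/2}\|b\|_Y,\qquad
\|h\|_{W^{k,p}(A^8_j)}\le C\,2^{-j\sigma}\|v\|_k.
\]
Since $\Div h=0$,
\[
\Pi(a\otimes h)=\nabla\Delta^{-1}\Div(h\cdot\nabla a)
=\nabla\Delta^{-1}\big(\partial_ih_l\,\partial_la_i+h\cdot\nabla\Div a\big).
\]
As $m-1>\frac{d}{p}$, the space $W^{m-1,p}(A^8_j)$ is an algebra contained in $L^\infty$. We apply \eqref{eq:CZ} to the first
expression, and to the gradient of the second, and obtain
\begin{align*}
\|\Pi(a\otimes h)\|_{L^p}&\le C\,\|a\|_{W^{m,p}}\|h\|_{L^p(A^8_j)},\\
\|\nabla\Pi(a\otimes h)\|_{W^{m-1,p}}&\le C\big(\|a\|_{W^{m,p}}+\|\Div a\|_{W^{m,p}}\big)\|h\|_{W^{m,p}(A^8_j)}.
\end{align*}
Thus for $k=0$ and for $k=m$ the $W^{k,p}$ norm of $2^{-j}\Pi(a\otimes h)$ is at most
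$C\,2^{-j(\sigma+1/2)}N\le C\,2^{-j\mu}N$. This proves \eqref{eq:one_annulus}.
\end{proof}

\section{The weighted energy inequality}\label{sec:energy}
We now state the linear estimate. Let $0\le\nu\le 1$, and let $b(t,x)$ be a measurable vector field on
$[0,T]\times\R^d$ that is $C^1$ in $x$ and satisfies
\begin{equation}\label{eq:drift}
|b(t,x)|\le K\x,\qquad|\nabla b(t,x)|\le K.
\end{equation}
For a scalar function $w$ set
\[
Lw=L_{b,\nu}w:=w_t+\Div(bw)-\nu\Delta w.
\]
On vector fields, both $L$ and the Proposition below are applied to each component.
We call $\phi$ {\em regular} if it is a Lipschitz curve $[0,T]\to C^2_b(\R^d)$ whose values are all supported in one ball.

\begin{Prop}\label{prop:energy}
Let $s\in\R$, and let $w:[0,T]\to X^0_s$ be bounded, and continuous as a curve in $\D'$. Suppose that $Lw=f$ in the sense
of distributions, with $f\in L^\infty\big((0,T),X^0_s\big)$. Then:
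\begin{itemize}
\item[(i)] $w\in C\big([0,T],X^0_s\big)$, and with $C$ depending only on $d$, $p$, and $s$,
\begin{equation}\label{eq:energy}
\|w(t)\|_{0,s}\le e^{C(1+K)t}\Big(\|w(0)\|_{0,s}+\int_0^t\|f(t')\|_{0,s}\,dt'\Big).
\end{equation}
\item[(ii)] There are regular $\phi_n$ such that $\phi_n\to w$ in $C\big([0,T],X^0_s\big)$ and $L\phi_n\to f$ in
$L^1\big((0,T),X^0_s\big)$.
\end{itemize}
\end{Prop}

The proof is given in Section \ref{sec:energy_proof}.

\section{Proof of Theorem \ref{th:NS} and Theorem \ref{th:NS_nu}}\label{sec:proofs}
Throughout this Section, $m>1+\frac{d}{p}$ (so $m\ge 2$) and $-1/2<\sigma<d+1$. We fix $\lambda$ with
$\max(\sigma,0)<\lambda<\min(\sigma+1/2,\,d+1)$. Then $X^k_\lambda\subseteq X^k$, so \eqref{eq:pressure} also bounds
$\|\Pi(b\otimes v)\|_k$. Constants are independent of $\ep$ and $\nu$ unless this is indicated.

Choose $\chi\in C^\infty_c$ equal to $1$ on the unit ball, and put $\chi_\ep(x):=\chi(\ep x)$ for $0\le\ep\le 1$. Thus
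$\chi_0=1$, and $|\partial^\alpha\chi_\ep|\le C_\alpha\x^{-|\alpha|}$ uniformly in $\ep$. If $u\in\aX^m$, then
$\Div(\chi_\ep u)=u\cdot\nabla\chi_\ep$, and $(1-\chi_\ep)u$ vanishes where $\ep|x|<1$. Hence
\begin{equation}\label{eq:cutoff}
\|\chi_\ep u\|_Y\le C\,\|u\|_m,\qquad\|(1-\chi_\ep)u\|_Y\le C\,\ep^{\sigma+1/2}\|u\|_m.
\end{equation}
With the convention $\Div(b\otimes u):=\partial_i(b_iu)$, consider the equation
\begin{equation}\label{eq:NS_ep}
u_t-\nu\Delta u=(\Pi-\Div)(\chi_\ep u\otimes u).
\end{equation}
Its right side is divergence free by \eqref{eq:Pi-properties}. It can also be written as
\[
L_{b,\nu}u=\Pi(b\otimes u),\qquad b:=\chi_\ep u.
\]
For $\ep=0$ this is \eqref{eq:NS} with $\nabla\p=-\Pi(u\otimes u)$.

By an {\em $M$-solution} on $[0,T]$ we mean a curve $u\in C\big([0,T],\aX^0\big)$ that solves \eqref{eq:NS_ep} in the
sense of distributions and satisfies $\|u(t)\|_m\le M$ for all $t$. Such a curve is weakly continuous, hence measurable,
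in $X^m$. By \eqref{eq:cutoff} and Lemma \ref{lem:W-basic}, the field $b=\chi_\ep u$ satisfies \eqref{eq:drift} with $K=CM$.
The next two Lemmas hold for all values of the parameters $\ep,\nu\in[0,1]$.

\begin{Lem}\label{lem:high}
Every $M$-solution belongs to $C\big([0,T],\aX^m\big)$. There is $C_0\ge 1$, depending only on $d,p,m,\sigma$, such that
\[
\|u(t)\|_m\le C_0\,e^{C_0(1+M)t}\big(\|u(0)\|_m+tM^2\big).
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:high}]
For $|\alpha|\le m$, differentiation of the equation gives
\begin{equation}\label{eq:derivatives}
L_{b,\nu}\,\partial^\alpha u=R_\alpha(b,u),
\end{equation}
where
\[
R_\alpha(b,u):=\partial^\alpha\Pi(b\otimes u)-\sum_{0\ne\beta\le\alpha}\binom{\alpha}{\beta}
\Big(\partial^\beta b\cdot\nabla\partial^{\alpha-\beta}u+(\partial^\beta\Div b)\,\partial^{\alpha-\beta}u\Big).
\]
In each product in the sum, the regularity exponents of the two factors are non-negative and add up to at least
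$2m-1-|\alpha|\ge m-1>\frac{d}{p}$. Their rates of decay add up to $\sigma+|\alpha|+1/2$. So Lemma \ref{lem:W-basic}\,(iii)
and Theorem \ref{th:pressure} show that
\begin{equation}\label{eq:R}
R_\alpha:Y\times\aX^m\to X^0_{\sigma+|\alpha|}\quad\text{is a bounded bilinear map.}
\end{equation}
Thus the right side of \eqref{eq:derivatives} has norm at most $CM^2$. Apply Proposition \ref{prop:energy}\,(i) with
$s=\sigma+|\alpha|$ and sum over $\alpha$.
\end{proof}

\begin{Lem}\label{lem:low}
Let $u$ and $u'$ be $M$-solutions on $[0,T]$ with parameters $(\ep,\nu)$ and $(\ep',\nu')$. Then, with $C$ depending on $M$
and $T$,
\[
\max_{0\le t\le T}\|u(t)-u'(t)\|_0\le C\Big(\|u(0)-u'(0)\|_0+|\nu-\nu'|+(\ep+\ep')^{\sigma+1/2}\Big).
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:low}]
Put $w:=u-u'$, $b:=\chi_\ep u$, and $c:=(\chi_\ep-\chi_{\ep'})u'$. Then
\[
\chi_\ep u\otimes u-\chi_{\ep'}u'\otimes u'=b\otimes w+\chi_\ep w\otimes u'+c\otimes u'.
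\]
We have $\Pi(\chi_\ep w\otimes u')=\Pi(\chi_\ep u'\otimes w)$ by \eqref{eq:Pi-properties}, and
$\Div(\chi_\ep w\otimes u')=w\cdot\nabla(\chi_\ep u')$ because $\Div w=0$. Subtracting the two equations, we get
\[
L_{b,\nu}w=\Pi\big(\chi_\ep(u+u')\otimes w\big)-w\cdot\nabla(\chi_\ep u')+(\Pi-\Div)(c\otimes u')+(\nu-\nu')\Delta u'.
\]
We estimate the four terms in $X^0$. The first two are at most $CM\|w\|_0$, by \eqref{eq:pressure} with $k=0$ and the
bound $|\nabla(\chi_\ep u')|\le CM$. The third is at most $CM\|c\|_Y\le CM^2(\ep+\ep')^{\sigma+1/2}$, by
\eqref{eq:pressure}, Lemma \ref{lem:W-basic}, and \eqref{eq:cutoff}. The last is at most $CM|\nu-\nu'|$, as $m\ge 2$.
Now use \eqref{eq:energy} with $s=\sigma$ and Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:NS}]
Given $\rho$, set $M:=4C_0\rho$ and choose $0<\tau\le 1$ so that
\begin{equation}\label{eq:tau}
e^{C_0(1+M)\tau}(\rho+\tau M^2)\le 2\rho.
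\end{equation}
Let $u_0\in B(\rho)$.

{\em Approximate solutions.} Suppose first that $\ep,\nu>0$. Since $\chi_\ep$ has compact support,
$\|\chi_\ep u\otimes v\|_m\le C_\ep\|u\|_m\|v\|_m$. Together with \eqref{eq:heat}, \eqref{eq:pressure}, and
\eqref{eq:cutoff}, this gives for $u,v\in\aX^m$ and $0<t\le 1$,
\[
\big\|e^{\nu t\Delta}(\Pi-\Div)(\chi_\ep u\otimes v)\big\|_m\le C_\ep(\nu t)^{-1/2}\|u\|_m\|v\|_m.
\]
The factor $t^{-1/2}$ is integrable. Hence the contraction principle solves
\[
u(t)=e^{\nu t\Delta}u_0+\int_0^te^{\nu(t-t')\Delta}(\Pi-\Div)(\chi_\ep u\otimes u)(t')\,dt'
\]
in $C\big([0,T],\aX^m\big)$, with $T>0$ depending only on $\ep$, $\nu$, and an upper bound for $\|u_0\|_m$. This is a
solution of \eqref{eq:NS_ep}, and it can be continued as long as its norm stays bounded. If $t\le\tau$ and
$\|u\|_m\le M$ on $[0,t]$, then Lemma \ref{lem:high} and \eqref{eq:tau} give $\|u(t)\|_m\le M/2$. By continuity, the norm
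cannot reach $M$ at a time $t\le\tau$. So $u$ extends to an $M$-solution on $[0,\tau]$.

{\em Passage to the limit.} Now let $0\le\nu\le 1$. Denote by $u_n$ the $M$-solution just constructed for $\ep_n:=1/n$ and
$\nu_n:=\max(\nu,1/n)$. By Lemma \ref{lem:low}, $u_n$ converges in $C\big([0,\tau],\aX^0\big)$ to a curve $u$ with
$u(0)=u_0$. Since $X^m$ is reflexive, $\|u(t)\|_m\le M$ for all $t$. By Lemma \ref{lem:W-basic} and \eqref{eq:cutoff},
\[
\|\chi_{\ep_n}u_n\otimes u_n-u\otimes u\|_{0,\sigma-1/2}\le CM\|u_n-u\|_0+CM^2\ep_n^{\sigma+1/2}\to 0
\]
uniformly in $t$. As $\Pi$ and $\Div$ are continuous from $X^0_{\sigma-1/2}$ to $\D'$, the curve $u$ is an $M$-solution with
parameters $(0,\nu)$. Lemma \ref{lem:high} shows that $u\in C\big([0,\tau],\aX^m\big)$. Moreover,
\begin{equation}\label{eq:u_t}
u_t=V(u,\nu):=\nu\Delta u+(\Pi-\Div)(u\otimes u).
\end{equation}
The map $V:\aX^m\times[0,1]\to\aX^{m-2}$ is continuous, by Theorem \ref{th:pressure} and because $\Div(u\otimes u)$ lies in
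$X^{m-1}_{2\sigma+1}\subseteq X^{m-2}$ by Lemma \ref{lem:W-basic}. Hence $u\in C^1\big([0,\tau],\aX^{m-2}\big)$.
By \eqref{eq:Pi-properties} we can write $\Pi(u\otimes u)=-\nabla\p$, so $u$ solves \eqref{eq:NS}. Finally,
$\nabla\p(t)\in X^m_\lambda$ with $\lambda>0$, and so $\nabla\p(t,x)\to 0$ as $|x|\to\infty$.

{\em Uniqueness.} Let $(u,\p)$ be any solution on $[0,T]$ of the kind described in the Theorem. For fixed $t$, the field
$\nabla\p+\Pi(u\otimes u)$ is a gradient, and it is divergence free by \eqref{eq:NS} and \eqref{eq:Pi-properties}. So it is
harmonic. It tends to zero at infinity, hence it vanishes. Thus $u$ is an $M'$-solution with $\ep=0$ for some $M'$, and
Lemma \ref{lem:low} shows that it is determined by $u_0$ and $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:NS_nu}]
The $O(\nu)$ bound is Lemma \ref{lem:low} with $\ep=\ep'=0$. To prove continuity, let $(u_{0,n},\nu_n)\to(u_0,\nu)$ in
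$B(\rho)\times[0,1]$, and let $u_n$ and $u$ be the corresponding solutions. They are $M$-solutions on $[0,\tau]$, so
$u_n\to u$ in $C\big([0,\tau],X^0\big)$ by Lemma \ref{lem:low}. Write $L_n:=L_{u_n,\nu_n}$ and $L:=L_{u,\nu}$.

Fix $\theta>0$. By \eqref{eq:derivatives} and Proposition \ref{prop:energy}\,(ii), for each $|\alpha|\le m$ there is a regular
vector field $\phi_\alpha$ with
\[
\max_{0\le t\le\tau}\|\partial^\alpha u-\phi_\alpha\|_{0,\sigma+|\alpha|}
+\int_0^\tau\|L(\partial^\alpha u-\phi_\alpha)\|_{0,\sigma+|\alpha|}\,dt\le\theta.
\]
Again by \eqref{eq:derivatives},
\[
L_n(\partial^\alpha u_n-\phi_\alpha)=\big[R_\alpha(u_n,u_n)-R_\alpha(u,u)\big]+L(\partial^\alpha u-\phi_\alpha)+(L-L_n)\phi_\alpha.
\]
By \eqref{eq:R}, the bracket has norm at most $CM\|u_n-u\|_m$ in $X^0_{\sigma+|\alpha|}$. The last term is
\[
(L-L_n)\phi_\alpha=(u-u_n)\cdot\nabla\phi_\alpha-(\nu-\nu_n)\Delta\phi_\alpha.
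\]
It tends to zero in $X^0_{\sigma+|\alpha|}$, uniformly in $t$, since $\nabla\phi_\alpha$ and $\Delta\phi_\alpha$ are bounded
and compactly supported. Apply \eqref{eq:energy} to $\partial^\alpha u_n-\phi_\alpha$ and sum over $\alpha$. The result is
\[
\|u_n(t)-u(t)\|_m\le C\theta+e_n+C\int_0^t\|u_n-u\|_m\,dt',\qquad 0\le t\le\tau,
\]
where $C$ is independent of $\theta$ and $n$, and $e_n\to 0$ for fixed $\theta$. Use Gronwall's inequality, let $n\to\infty$,
and then let $\theta\to 0$. This shows that $u_n\to u$ in $C\big([0,\tau],\aX^m\big)$. The time derivatives converge in
$C\big([0,\tau],\aX^{m-2}\big)$ by \eqref{eq:u_t}, since $V$ is Lipschitz on bounded sets.
\end{proof}

\section{Proof of the energy inequality}\label{sec:energy_proof}
We prove the inequality for regular functions first, and then approximate.

\begin{proof}[Proof of Proposition \ref{prop:energy}]
{\em Regular functions.} The weight $\omega:=\x^{sp-d}$ satisfies $\|w\|_{0,s}^p=\int\omega|w|^p$ and
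$\x|\nabla\omega|+|\Delta\omega|\le C\omega$. Let $\phi$ be regular and $H(r):=|r|^p$. Then
\[
H'(\phi)\Div(b\phi)=b\cdot\nabla H(\phi)+p\,H(\phi)\Div b,\qquad H'(\phi)\Delta\phi\le\Delta H(\phi).
\]
The inequality is meant in $\D'$. It follows from the chain rule for the smooth convex functions $(r^2+\theta)^{p/2}$, which
tend to $H$ in $C^1_{\rm loc}$ as $\theta\to 0+$. Multiply $\phi_t=L\phi-\Div(b\phi)+\nu\Delta\phi$ by $\omega H'(\phi)$ and
integrate by parts. For almost every $t$ we get
\begin{align*}
\frac{d}{dt}\int\omega|\phi|^p&\le\int\big(b\cdot\nabla\omega+(1-p)\,\omega\Div b+\nu\Delta\omega\big)|\phi|^p
+p\int\omega|\phi|^{p-1}|L\phi|\\
&\le C(1+K)\|\phi\|_{0,s}^p+p\,\|\phi\|_{0,s}^{p-1}\|L\phi\|_{0,s}.
\end{align*}
By Gronwall's inequality, \eqref{eq:energy} holds for $\phi$.

{\em Mollification.} Take $\zeta\in C^\infty_c$ with $\int\zeta=1$. For $0<\eta\le 1$ put $\zeta_\eta:=\eta^{-d}\zeta(\cdot/\eta)$
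and $w^\eta:=\zeta_\eta*w$, with convolution in $x$. Then $Lw^\eta=\zeta_\eta*f+r_\eta$, where
\begin{align*}
r_\eta&:=\Div(bw^\eta)-\zeta_\eta*\Div(bw)\\
&\phantom{:}=(\Div b)\,w^\eta+\int\big(b(t,x)-b(t,y)\big)\cdot(\nabla\zeta_\eta)(x-y)\,w(t,y)\,dy.
\end{align*}
By \eqref{eq:drift} we have $|r_\eta|\le CK\,g_\eta*|w|$ with $g(x):=|\zeta(x)|+|x||\nabla\zeta(x)|$.
So Lemma \ref{lem:convolution} gives
\[
\|r_\eta(t)\|_{0,s}\le CK\,\|w(t)\|_{0,s}.
\]
For fixed $t$, the function $r_\eta(t)$ is linear in $w(t)$. If $w(t)\in C^\infty_c$, it tends to zero uniformly as $\eta\to 0$,
with support in a fixed ball, because $b(t)\in C^1$. By density and the last bound, $r_\eta(t)\to 0$ in $X^0_s$ for every
$w(t)\in X^0_s$. Dominated convergence now shows that $Lw^\eta\to f$ in $L^1\big((0,T),X^0_s\big)$.

{\em Truncation.} Fix $\eta$, and let $\chi_\ep$, $\ep>0$, be the cut-off function from Section \ref{sec:proofs}.
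Each spatial derivative of $w^\eta$ is continuous in $t$. The equation $w_t=f-\Div(bw)+\nu\Delta w$ shows that its time
derivative is bounded, locally uniformly in $x$. Hence $\chi_\ep w^\eta$ is regular. Furthermore,
\[
L(\chi_\ep w^\eta)-Lw^\eta=(\chi_\ep-1)Lw^\eta+(b\cdot\nabla\chi_\ep-\nu\Delta\chi_\ep)\,w^\eta-2\nu\nabla\chi_\ep\cdot\nabla w^\eta.
\]
The functions $Lw^\eta$, $w^\eta$, and $\nabla w^\eta$ lie in $L^\infty\big((0,T),X^0_s\big)$. Their coefficients are bounded
uniformly in $\ep$, by \eqref{eq:drift}, and vanish for $|x|<1/\ep$. So the right side tends to zero in
$L^1\big((0,T),X^0_s\big)$ as $\ep\to 0$.

{\em Conclusion.} Take $\eta_n\to 0$, and then $\ep_n\to 0$ so fast that $\phi_n:=\chi_{\ep_n}w^{\eta_n}$ satisfies
$L\phi_n\to f$ in $L^1\big((0,T),X^0_s\big)$. By Lemma \ref{lem:convolution}, $\phi_n(t)\to w(t)$ in $X^0_s$ for every $t$.
The inequality \eqref{eq:energy} for the regular functions $\phi_n-\phi_{n'}$ shows that this convergence is uniform in $t$.
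This proves (ii) and the continuity of $w$. Passing to the limit in \eqref{eq:energy} for $\phi_n$ completes the proof of (i).
\end{proof}

\appendix

\section{The space $W^{m,p}_\delta$}\label{sec:W-spaces}
For completeness we prove the standard properties of $X^k_s=W^{k,p}_{s-d/p}$ used above (cf.\ \cite{Bartnik}).
Let $R\ge 2$. Put $A^R_0:=\{|x|<R\}$ and $A^R_j:=\{1/R<|x|<R\}$ for $j\ge 1$, and let $f^{[j]}(x):=f(2^jx)$.
The sets $2^jA^R_j$ cover $\R^d$ with bounded overlap, and $\x$ is comparable to $2^j$ on $2^jA^R_j$. A change of variables
in \eqref{eq:W-norm} therefore gives the equivalence
\begin{equation}\label{eq:dyadic}
\|f\|_{k,s}^p\asymp\sum_{j\ge 0}2^{jsp}\big\|f^{[j]}\big\|_{W^{k,p}(A^R_j)}^p.
\end{equation}

\begin{Lem}\label{lem:W-basic}
Let $k,l,n\ge 0$ be integers and $r,s\in\R$.
\begin{itemize}
\item[(i)] The derivatives $\partial_i:X^{k+1}_s\to X^k_{s+1}$ are bounded. So is the inclusion $X^n_s\subseteq X^k_r$ if $n\ge k$
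and $s\ge r$.
\item[(ii)] If $n>\frac{d}{p}$, then every $f\in X^n_s$ is continuous and $|f(x)|\le C\x^{-s}\|f\|_{n,s}$.
\item[(iii)] If $k\le\min(n,l)$ and $n+l-k>\frac{d}{p}$, then $\|fg\|_{k,r+s}\le C\,\|f\|_{n,r}\|g\|_{l,s}$.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:W-basic}]
Item (i) is clear from \eqref{eq:W-norm}. On a ball or an annulus $A$, the unweighted forms of (ii) and (iii) read
\[
W^{n,p}(A)\subseteq C(\overline{A}),\qquad\|fg\|_{W^{k,p}(A)}\le C\,\|f\|_{W^{n,p}(A)}\|g\|_{W^{l,p}(A)}.
\]
The first is Sobolev's embedding theorem. The second follows from the Leibniz rule and the inequalities of Sobolev and
H\"older. Apply them to $f^{[j]}$ and $g^{[j]}$ on $A^2_j$ and use \eqref{eq:dyadic}.
\end{proof}

\begin{Lem}\label{lem:convolution}
Let $g$ be bounded, measurable, and rapidly decreasing, and put $g_\eta:=\eta^{-d}g(\cdot/\eta)$. Then
$\|g_\eta*f\|_{k,s}\le C\,\|f\|_{k,s}$ uniformly in $0<\eta\le 1$. The curve $\eta\mapsto g_\eta*f$ is continuous in $X^k_s$ and
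tends to $\big(\int g\big)f$ as $\eta\to 0$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:convolution}]
Convolution commutes with derivatives, so we may take $k=0$. Since $\langle x+z\rangle\le\sqrt2\,\x\langle z\rangle$,
translation by $z$ has norm at most $C\langle z\rangle^{|s-d/p|}$ on $X^0_s$. It is strongly continuous in $z$, because
$C^\infty_c$ is dense. Now write $g_\eta*f=\int g(z)f(\cdot-\eta z)\,dz$ and use Minkowski's inequality and dominated convergence.
\end{proof}

Taking for $g$ the Gaussian and its first derivatives, and $\eta=\sqrt t$, we see that the heat semigroup is strongly
continuous on $X^k_s$ and that
\begin{equation}\label{eq:heat}
\|e^{t\Delta}f\|_{k,s}+t^{1/2}\|e^{t\Delta}\partial_if\|_{k,s}\le C\,\|f\|_{k,s},\qquad 0<t\le 1.
\end{equation}

\begin{thebibliography}{99}

\bibitem{BKO} A. Balakrishna, I. Kukavica, W. S. O\.za\'nski, {\em A unified theory of existence of suitable weak solutions
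to the 3D incompressible Navier-Stokes equations for non-decaying initial data}, arXiv:2510.17107

\bibitem{Bartnik} R. Bartnik, {\em The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math., {\bf 39}(1986), 661--693

\bibitem{BdV} H. Beir\~ao da Veiga, {\em Kato's perturbation theory and well-posedness for the Euler equations in bounded
domains}, Arch. Rational Mech. Anal., {\bf 104}(1988), 367--382

\bibitem{BKT} Z. Bradshaw, I. Kukavica, T.-P. Tsai, {\em Existence of global weak solutions to the Navier-Stokes equations in
weighted spaces}, arXiv:1910.06929

\bibitem{BT} Z. Bradshaw, T.-P. Tsai, {\em On the local pressure expansion for the Navier-Stokes equations}, arXiv:2001.11526

\bibitem{CoKo} D. Cobb, H. Koch, {\em Unbounded Yudovich solutions of the Euler equations}, arXiv:2410.05054

\bibitem{CK} E. Cozzi, J. Kelliher, {\em Well-posedness of the 2D Euler equations when velocity grows at infinity},
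Discrete Contin. Dyn. Syst., {\bf 39}(2019), 2361--2392

\bibitem{DL} R. DiPerna, P.-L. Lions, {\em Ordinary differential equations, transport theory and Sobolev spaces},
Invent. Math., {\bf 98}(1989), 511--547

\bibitem{FL1} P. G. Fern\'andez-Dalgo, P. G. Lemari\'e-Rieusset, {\em Weak solutions for Navier-Stokes equations with initial
data in weighted $L^2$ spaces}, arXiv:1906.11038

\bibitem{FL2} P. G. Fern\'andez-Dalgo, P. G. Lemari\'e-Rieusset, {\em Characterisation of the pressure term in the
incompressible Navier-Stokes equations on the whole space}, arXiv:2001.10436

\bibitem{Friedrichs} K. O. Friedrichs, {\em The identity of weak and strong extensions of differential operators},
Trans. Amer. Math. Soc., {\bf 55}(1944), 132--151

\bibitem{Kato1} T. Kato, {\em Nonstationary flows of viscous and ideal fluids in $\R^3$}, J. Funct. Anal., {\bf 9}(1972), 296--305

\bibitem{Kato2} T. Kato, {\em Quasi-linear equations of evolution, with applications to partial differential equations},
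Lecture Notes in Math., {\bf 448}, Springer, 1975, 25--70

\bibitem{Masmoudi} N. Masmoudi, {\em Remarks about the inviscid limit of the Navier-Stokes system}, Comm. Math. Phys.,
{\bf 270}(2007), 777--788

\bibitem{MT1} R. McOwen, P. Topalov, {\em Perfect fluid flows on $\R^d$ with growth/decay conditions at infinity},
Math. Ann., {\bf 383}(2022), 1451--1488

\bibitem{MT2} R. McOwen, P. Topalov, {\em The viscosity limit of fluid flows with growth/decay conditions at infinity},
arXiv:2412.05715

\bibitem{Stein} E. M. Stein, {\em Singular Integrals and Differentiability Properties of Functions}, Princeton University
Press, 1970

\bibitem{Swann} H. Swann, {\em The convergence with vanishing viscosity of nonstationary Navier-Stokes flow to ideal flow
in $\R_3$}, Trans. Amer. Math. Soc., {\bf 157}(1971), 373--397

\bibitem{Top1} P. Topalov, {\em Spatial decay/asymptotics in the Navier-Stokes equation}, arXiv:2410.11796

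\bibitem{Top2} P. Topalov, {\em A holomorphic Lie-Trotter product formula for nonlinear local semigroup}, arXiv:2611.03883

\end{thebibliography}

\end{document}
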